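# Universal scaling of the symbol-to-symbol correlation function beyond the Feigenbaum point of the logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the Feigenbaum point $r_\infty$ the symbol-to-symbol correlation function of the logistic map is known in closed form. We determine its behavior near this point, including the chaotic side, where periodic windows are dense and statistical averages depend discontinuously on the parameter. An exact formula first expresses the correlation function through the renormalized map. We then prove that, for Lebesgue almost every $t$, its deviation from the critical form at $r_\infty+t\delta^{-n}$, magnified by $2^n$, is asymptotic to a universal nonzero function, uniformly in the lag. The same argument proves the Huberman–Rudnick law for the Lyapunov exponent at almost every $t$.

## 1. Introduction

Symbolic dynamics turns a deterministic trajectory into a text, and correlation functions measure the memory of this text. For unimodal maps the admissible texts were classified in [Metropolis et al., 1973]. The metric universality of period doubling was discovered in [Feigenbaum, 1978] and later proved [Lanford, 1982; Lyubich, 1999].

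The symbol-to-symbol correlation function at $r_\infty=3.5699\ldots$ was studied in [Karamanos et al., 2013], whose main theorem lists its values at the lags not divisible by 32. These values are instances of
$$K_\infty(m)=\tfrac29-\tfrac13\,2^{-k(m)},\tag{1}$$
where $2^{k(m)}$ is the largest power of 2 dividing $m$ and $k(0)=\infty$. Formula (1) is the known autocorrelation of the period-doubling sequence [Baake & Grimm, 2011]. Other accumulation points were examined numerically in [Karamanos et al., 2017]. The 2013 paper leaves open what happens just to the right of $r_\infty$, and this is the problem treated here.

In that region a scaling law with exponent $\nu=\log2/\log\delta\approx0.45$ was proposed for the Lyapunov exponent in [Huberman & Rudnick, 1980]. A recent numerical study is [Baggioli, 2026]. Renormalization theory gives convergence of the rescaled *maps*. This suffices along special sequences, such as band-merging parameters, but it does not give convergence of the *statistics* at a typical chaotic parameter. The physical measure is discontinuous even on parameter sets of full measure [Thunberg, 2001; Dobbs & Todd, 2023]. Matching two families by their kneading sequences does not help, since this matching is in general singular [Avila & Moreira, 2005].

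The closest rigorous result is Theorem B of [Avila & Moreira, 2003]. It says that, when families converge to a non-trivial analytic family, the proportion of regular or Collet–Eckmann parameters tends to one. It does not compare the statistics of the two families. Within a single family, the physical measure is continuous along sets of density one [Tsujii, 1996; Baladi et al., 2015]. To our knowledge, no scaling limit at $r_\infty$ has been proved for typical chaotic parameters. We prove one, almost everywhere and uniformly in the lag.

The plan is as follows. Section 2 collects the facts that we quote. Section 3 treats renormalization and Sec. 4 defines the correlation functions. Section 5 gives the exact formula, and Sec. 6 the main result, Theorem II. Conclusions are drawn in Sec. 7, and the Appendices contain the estimates.

## 2. Coarse-graining and statistical properties of unimodal maps

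Let $I=[-1,1]$. An *S-unimodal map* is here an even $C^3$ map $f:I\to I$ with negative Schwarzian derivative, $f(\pm1)=-1$, $f'(-1)>1$, and a single critical point $0$, at which $f''(0)<0$. In this coordinate the logistic map is
$$F_r(x)=\tfrac r2(1-x^2)-1 .$$
The symbol $y(x)$ equals $1$ (the letter R) for $x>0$, and $0$ (the letter L) otherwise.

We write $x_j=f^j(x)$, $v=f(0)$ and $D_j(x)=|(f^j)'(x)|$. The *depth* of a point is $d(x)=\log(1/|x|)$, and
$$W^H_k(x)=\sum_{j<k,\ d(x_j)>H}d(x_j).$$
A map is *regular* if it has a hyperbolic attracting cycle. It is *Collet–Eckmann* (CE) if $D_j(v)$ grows exponentially. We quote three facts.

**(F1)** The cycle of a regular map persists under perturbation and attracts almost every point [de Melo & van Strien, 1993].

**(F2)** Let $f$ be CE. There is $\lambda_{\rm per}(f)>0$ with $D_m(z)\ge e^{m\lambda_{\rm per}(f)}$ whenever $f^m(z)=z$ [Nowicki & Sands, 1998]. There is a unique absolutely continuous invariant probability $\mu=\rho\,dx$, and it describes almost every orbit. Let $J\ni0$ be the smallest restrictive interval and $P$ its period (possibly $J=I$, $P=1$). Then $\mu$ is carried by $\bigcup_{i<P}f^i(J)$, its support contains a neighborhood of $0$, and $(f^P,\mu|_J)$ is exact [Ledrappier, 1981; Keller, 1990; de Melo & van Strien, 1993].

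**(F3)** Let $g_t$ be a real analytic family of S-unimodal maps containing a regular map. At almost every non-regular $t$, the map $g_t$ is CE, $|v_j|$ is bounded below by a negative power of $j$ for large $j$, and
$$\lim_{H\to\infty}\limsup_{k\to\infty}\frac{W_k^H(v)}k=0,\qquad \sum_{j\ge0}\frac{(\partial_tg_t)(g_t^j(0))}{(g_t^j)'(v)}\ne0\tag{2}$$
[Avila & Moreira, 2003, Theorems A and B, Lemma 5.6].

For a regular or CE map with physical measure $\mu$, the Lyapunov exponent is $\chi(f)=\int\log|f'|\,d\mu$.

## 3. Self-similarity and renormalization

Suppose that $f$ has a repelling fixed point $b>0$ and that $f^2$ maps $[-b,b]$ into itself. Its renormalization is $\mathcal Rf(x)=-f^2(-bx)/b$. Every orbit in the interior of $I$ enters $[-b,b]$. So if $f$ is $n$ times renormalizable, all but countably many orbits avoid $0$ and give rise to an orbit of $\mathcal R^nf$.

We use the universality theorem in the following form [Lanford, 1982; Lyubich, 1999].

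**(F4)** In the normalization $f(0)=1$, the operator $\mathcal R$ is analytic near its fixed point $g$, in a complex Banach space of even holomorphic functions. The map $g$ has negative Schwarzian derivative. The spectrum of $D\mathcal R(g)$ consists of the simple eigenvalue $\delta=4.669\ldots$ and a part inside the open unit disc. For large $n$, the curve $r\mapsto\mathcal R^nF_r$ crosses the local stable manifold transversally at $r_\infty$. The superstable parameters of period $2^n$ are $r_\infty-(c_*+o(1))\delta^{-n}$, with $c_*>0$.

**LEMMA 1.** There is $t_0>0$ such that the maps
$$f_{n,t}=\mathcal R^nF_{r_\infty+t\delta^{-n}},\qquad |t|\le t_0,$$
are defined for large $n$. They converge exponentially fast, in $C^3$ as functions of $(t,x)$, to a real analytic family $g_t$ of S-unimodal maps.

*Proof.* Let $\Gamma_n(t)$ denote these maps in the normalization of (F4), with $t$ complex. Then $\Gamma_{n+1}(t)=\mathcal R\Gamma_n(t/\delta)$. Choose an equivalent norm and a ball around $g$ on which $\|D\mathcal R\|\le\delta^{3/2}$ and $D^2\mathcal R$ is bounded.

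The points $a_n=\Gamma_n(0)$ tend to $g$ exponentially fast. The vectors $b_n=\Gamma_n'(0)$ satisfy $b_{n+1}=\delta^{-1}D\mathcal R(a_n)b_n$. The powers of $\delta^{-1}D\mathcal R(g)$ converge exponentially to the spectral projection. Hence $b_n$ converges exponentially to an unstable eigenvector, which is nonzero by transversality.

Suppose that $\|\Gamma_n(t)-a_n-tb_n\|\le Q|t|^2$ for $|t|\le t_0$. Taylor's formula gives the same bound at step $n+1$, with $Q$ replaced by $\delta^{-1/2}Q+C(\|b_n\|+Qt_0)^2$. Fix a large initial index, then a large $Q$, then a small $t_0\le1/Q$. The bound then persists with the same $Q$, and $\Gamma_n(t)$ stays in the ball.

Let $s_n=\sup_{|t|\le t_0}\|\Gamma_{n+1}(t)-\Gamma_n(t)\|$. The first two Taylor coefficients of this difference are $O(\vartheta^n)$ for some $\vartheta<1$. The Schwarz lemma therefore gives
$$s_{n+1}\le\delta^{3/2}\big(\delta^{-2}s_n+C\vartheta^n\big),$$
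so $s_n$ decays exponentially.

Finally, $f_{n,t}(x)=-h^2(-bx)/b$, where $h=\Gamma_{n-1}(t/\delta)$ and $b$ is its positive fixed point. This expression depends analytically on $h$. After decreasing $t_0$, Cauchy's estimates give the $C^3$ convergence. ∎

The limit satisfies $\mathcal Rg_t=g_{\delta t}$. It is the unstable manifold in its linearizing parameter, and is therefore universal up to the scale of $t$. It contains the regular maps with $t=-c_*\delta^{-l}$, $l$ large, and the map $g_0$, whose critical orbit is infinite.

## 4. Correlation functions

For an orbit with symbols $y_i=y(x_i)$, let $\bar y$ be the frequency of the symbol 1. Let $M(m)$ be the frequency of indices $i$ with $y_i\neq y_{i+m}$. The symbol-to-symbol correlation function is
$$K(m)=\lim_{N\to\infty}\frac1N\sum_{i<N}(y_{i+m}-\bar y)(y_i-\bar y)=\bar y(1-\bar y)-\tfrac12M(m).\tag{3}$$
We write $K_r$ when the map is $F_r$.

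For CE maps, and for regular maps whose cycle avoids $0$, these limits exist and take the same value for almost every initial point. In general they may be taken along any subsequence of $N$ for which they exist.

## 5. Analytic calculation of the symbol-to-symbol correlation function

**LEMMA 2.** Let primes refer to the renormalized orbit of an orbit avoiding $0$. Then
$$\bar y=1-\tfrac12\bar y',\qquad M(2m+1)=\bar y',\qquad M(2m)=\tfrac12M'(m).$$

*Proof.* Shift time so that $x_0\in[-b,b]$. Since $f\ge b$ on this interval, $y_{2i+1}=1$. The rescaling reverses orientation, so $y_{2i}=1-y'_i$.

A pair at odd lag has exactly one even index $2i$, and its symbols differ precisely when $y'_i=1$. At lag $2m$, pairs of odd indices always agree, while pairs of even indices reproduce $M'(m)$. ∎

**Theorem I.** Let $F_r$ be $n\ge1$ times renormalizable. For an orbit as in Sec. 3, let $p$ and $M^{(n)}$ be the mean symbol and the mismatch frequencies of its $n$th renormalization. Put $\beta=(-\frac12)^n(p-\frac23)$. Then
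$$K_r(m)-K_\infty(m)=\begin{cases}\big((-1)^{k(m)}-\frac13\big)\beta-\beta^2,&2^n\nmid m,\\[4pt]-\frac13\beta-\beta^2+2^{-n}\big(\frac13 2^{-k(j)}-\frac12M^{(n)}(j)\big),&m=2^nj.\end{cases}\tag{4}$$
In particular, for every $r$ near $r_\infty$,
$$\sup_m|K_r(m)-K_\infty(m)|\le C|r-r_\infty|^{\nu}.\tag{5}$$

*Proof.* Let $p_i$ be the mean symbol after $i$ renormalizations. Lemma 2 gives $p_i=\frac23+(-2)^i\beta$, so $\bar y(1-\bar y)=\frac29-\frac13\beta-\beta^2$. It also gives $M(m)=2^{-k}p_{k+1}$ for $k=k(m)<n$, and $M(2^nj)=2^{-n}M^{(n)}(j)$. Substitution in (3) yields (4).

The right side of (4) is at most $2^{1-n}$ in modulus. By Lemma 1 we may use any large $n$ with $|r-r_\infty|\le t_0\delta^{-n}$, and this gives (5). ∎

At $r=r_\infty$ we recover (1). Away from $r_\infty$, it remains to control $p$ and $M^{(n)}$, which is the task of the next section.

## 6. The scaling limit beyond the Feigenbaum point

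Until Theorem II we work in a general setting. Let $g_t$, with $t$ in a compact interval $\Lambda$, be a real analytic S-unimodal family containing a regular map and a map with infinite critical orbit. Let $f_{n,t}$ be S-unimodal families converging to it exponentially fast in $C^3(\Lambda\times I)$.

For $c,\lambda\in(0,1)$, call a map *$(c,\lambda)$-good up to time $k$* if
$$D_j(v)\ge ce^{\lambda j}\quad(j\le k),\qquad |v_j|\ge ce^{-\lambda j/30}\quad(j<k).\tag{6}$$
Call it *$(c,\lambda)$-good* if this holds for all $k$. The following two propositions are proved in the Appendices.

**Proposition A.** For almost every non-regular parameter $t_*$ of $g_t$ there are rationals $c,\lambda,\gamma\in(0,1)$, with $3\lambda\le\lambda_{\rm per}(g_{t_*})$, and open intervals $\omega_n\ni t_*$ in $\Lambda$, such that for all large $n$
$$|\{t\in\omega_n:\ f_{n,t}\text{ is not }(c,\lambda)\text{-good}\}|\le e^{-\gamma n}|\omega_n|.$$

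**Proposition B.** Let $f_n$ and $f$ be $(c,\lambda)$-good S-unimodal maps with $f_n\to f$ in $C^2$ and $3\lambda\le\lambda_{\rm per}(f)$. Then their invariant densities satisfy $\rho_n\to\rho$ in $L^1$, and $\chi(f_n)\to\chi(f)$.

Proposition B is of a known type [Alves, 2004; Freitas & Todd, 2009]. We include a short proof that covers renormalizable maps.

**LEMMA 3.** For almost every $t$, one of the following holds:

- $g_t$ and all $f_{n,t}$ with large $n$ are regular, and their cycles converge;
- $g_t$ and all $f_{n,t}$ with large $n$ are CE, and their densities converge in $L^1$.

In both cases $\chi(f_{n,t})\to\chi(g_t)$.

*Proof.* The regular case follows from (F1). For the other case, fix rationals $c,\lambda,\gamma$ and an integer $n_1$. Let $E$ be the set of $t_*$ for which Proposition A holds with these constants for all $n\ge n_1$. Countably many such sets cover almost all non-regular parameters.

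Let $O_n\supset E$ be the union of the intervals $\omega_n$ over $t_*\in E$. Let $B_n$ be the set of $t$ for which $f_{n,t}$ is not $(c,\lambda)$-good. Any compact subset of $B_n\cap O_n$ is covered by finitely many of these intervals, with no point covered more than twice. Hence
$$|B_n\cap O_n|\le2e^{-\gamma n}|\Lambda|.$$
By the Borel–Cantelli lemma, almost every $t\in E$ lies in only finitely many $B_n$. For such $t$ the limit $g_t$ is also $(c,\lambda)$-good, and Proposition B applies. ∎

**LEMMA 4.** For almost every $t$, the mean symbol of $f_{n,t}$ converges to that of $g_t$, and the mismatch frequencies converge uniformly in the lag.

*Proof.* By analyticity, only countably many $g_t$ have a finite critical orbit, and we discard these. In the regular case the cycle then avoids $0$, so its itinerary is the same for all large $n$.

In the CE case write $f_n=f_{n,t}$ and $f=g_t$, with transfer operators $\mathcal L_n$ and $\mathcal L$ on $L^1(dx)$. These operators are contractions. Moreover $\mathcal L_n\phi\to\mathcal L\phi$ for every $\phi\in L^1$: this is clear for continuous $\phi$ vanishing near $0$, and follows in general by density. By Lemma 3, the mean symbols converge, and so does
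$$\int y\cdot(y\circ f_n^j)\,d\mu_n=\int y\,\mathcal L_n^j(y\rho_n)\,dx\tag{7}$$
for each fixed $j$. We must show that this convergence is uniform in $j$.

Take $J$ and $P$ from (F2). The boundary cycle of $J$ is repelling, and $f^P(0)$ is interior to $J$ because the critical orbit is infinite. So there are intervals $J_n\to J$ with $f_n^P(J_n)\subset J_n$. The densities
$$\sigma_{n,i}=\mathcal L_n^i(\rho_n1_{J_n})/\mu_n(J_n)$$
are $P$-periodic in $i$, and they converge to the corresponding densities $\sigma_i$ of $f$. Put $\alpha_i=\int_{f^i(J)}y\,d\mu$ and
$$\varepsilon_n(j)=\Big\|\mathcal L_n^j(y\rho_n)-\sum_{i<P}\alpha_i\sigma_{n,i+j}\Big\|_1 .$$

Since $\mathcal L_n$ is a contraction, $\varepsilon_n(j)$ is non-increasing in $j$. For fixed $j$ it converges to the same quantity for $f$, which tends to $0$ as $j\to\infty$ by exactness. Thus, given $\varepsilon>0$, there is $j_0$ such that $\varepsilon_n(j)<\varepsilon$ for all $j\ge j_0$ and all large $n$.

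For these $j$, expression (7) is within $\varepsilon$ of $\sum_i\alpha_i\int y\,\sigma_{n,i+j}\,dx$. This sum converges uniformly in $j$, because it is $P$-periodic. ∎

We return to the family of Lemma 1 and state the main result.

**Theorem II.** Let $g_t$ be the universal family, with mean symbol $\frac23+a(t)$ and mismatch frequencies $M_t(j)$. For Lebesgue almost every $t\in(-t_0,t_0)$, the following hold along $r_n=r_\infty+t\delta^{-n}$, for almost every initial point.

(i) If $g_t$ is regular, so is $F_{r_n}$ for all large $n$. Otherwise $F_{r_n}$ is CE for all large $n$.

(ii) Uniformly in $m\ge0$,
$$2^n\big[K_{r_n}(m)-K_\infty(m)\big]=o(1)+\begin{cases}(-1)^n\big((-1)^{k(m)}-\frac13\big)a(t),&2^n\nmid m,\\[4pt]-\frac13(-1)^na(t)+\frac132^{-k(j)}-\frac12M_t(j),&m=2^nj.\end{cases}\tag{8}$$

(iii) The exponent in (5) is attained:
$$\liminf_{n\to\infty}\ |r_n-r_\infty|^{-\nu}\sup_m|K_{r_n}(m)-K_\infty(m)|>0 .$$

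(iv) The Huberman–Rudnick law holds:
$$\chi(F_{r_n})=\big(|t|^{-\nu}\chi(g_t)+o(1)\big)\,|r_n-r_\infty|^{\nu}.$$

*Proof.* A map is regular, or CE, exactly when its renormalization is. So (i) follows from Lemma 3. Statement (iv) follows from the same lemma, since $\chi(F_{r_n})=2^{-n}\chi(f_{n,t})$ and $2^{-n}=|t|^{-\nu}|r_n-r_\infty|^\nu$. For (ii), multiply (4) by $2^n$, note that $2^n\beta^2\to0$, and apply Lemma 4.

For (iii), compare the lags $2^nj$ and $0$ in (8). It suffices to find one $j$ with $M_t(j)\ne\frac232^{-k(j)}$. If $g_t$ is regular, take $j$ to be its period, for which $M_t(j)=0$.

If $g_t$ is CE, let $s=\mu(J\cap\{x>0\})/\mu(J)$. By (F2) we have $0<s<1$, and exactness gives
$$\liminf_{l\to\infty}M_t(2^lP)\ge2\mu(J)s(1-s)>0 .$$
Since $2^{-k(2^lP)}\to0$, we may take $j=2^lP$ with $l$ large. ∎

At almost every logistic parameter the critical orbit is typical for the physical measure [Avila & Moreira, 2005]. Theorem II therefore also holds for the orbit of the critical point, which is the one used in [Karamanos et al., 2013].

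## 7. Conclusions

Near the Feigenbaum point, a single number $\beta$ governs all lags not divisible by $2^n$. The remaining lags carry the correlations of the renormalized map. For almost every $t$, periodic or chaotic, both parts have universal limits. The factor $(-1)^n$ in (8) shows that, when $a(t)\ne0$, the rescaled correlation function repeats under the parameter scaling $\delta^2$, whereas the rescaled Lyapunov exponent repeats under $\delta$.

The logistic map entered only through (F4). The same limits, up to the scale of $t$, hold for every analytic S-unimodal family crossing the stable manifold transversally. We have not estimated the error in (8), and we make no claim about the exceptional null set of $t$.

## Appendix A. Estimates along an orbit

Binding periods are due to [Benedicks & Carleson, 1991]. The sums $S_j$ below, and their use to control the depths of returns, follow [Tsujii, 1993; Gao & Shen, 2014]. The first step of Lemma A1 is a classical closest-return argument, as in [Nowicki, 1985].

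Fix $\kappa\ge2$ such that all maps considered satisfy $|x|/\kappa\le|f'(x)|\le\kappa|x|$, with first and second derivatives in $(t,x)$ bounded by $\kappa$. Fix $c,\lambda\in(0,1)$. A constant denoted by plain $C$ never depends on $H$, $n$ or $k$. Along an orbit put
$$S_j=1+\sum_{i<j}\frac{D_i}{|x_i|},\qquad T_j=\frac{D_j}{S_j},\qquad q_j=\log\frac{S_{j+1}}{S_j}=\log\Big(1+\frac{T_j}{|x_j|}\Big),$$
$$Z_k^H=\sum_{j<k,\ q_j>H/3}q_j .$$
Note that $T_0=1$ and $T_{j+1}\le|x_jf'(x_j)|\le\kappa$.

**LEMMA A1.** Let $f_*$ be CE, with $3\lambda\le\lambda_{\rm per}(f_*)$, and let $H\ge2+\log\kappa$. There are a constant $C_H$ and a $C^1$ neighborhood of $f_*$ in which:

(a) $D_m(x)\ge e^{2\lambda m}$ if $d(x_j)\le H$ for all $j<m$ and $d(x_m)\ge H$;

(b) $\log D_m(x)\ge2\lambda m-2W_m^H(x)-C_H$ for all $x$ and $m$.

*Proof.* We first show that, for $f_*$,
$$|x_m|\le\min_{j<m}|x_j|\quad\Longrightarrow\quad D_m(x)\ge e^{3\lambda m}.\tag{A.1}$$
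By cutting the orbit at successive closest approaches to $0$, we may assume that $x$ lies in the closed set
$$\{z:\ |z_m|\le|z|,\ \text{and }|z|\le|z_j|\text{ for }0<j<m\}.$$
This set omits $0$, which is not periodic. So $f_*^m$ has no critical point on it.

At an endpoint $z$ of the component containing $x$, we have $|z_j|=|z|$ for some $0<j\le m$. By evenness the sequence $|z_i|$ is then $j$-periodic with minimum $|z|$, and so $|z_m|=|z|$. Thus $z_m$ is fixed by $f_*^m$, and $D_m(z)=D_m(z_m)\ge e^{3\lambda m}$. The minimum principle for maps with negative Schwarzian derivative gives (A.1).

Next, take an ergodic invariant probability of $f_*$ carried by $\{d\le H\}$, and let $s$ be the minimum of $|x|$ on its support. Along a typical orbit, $|x_j|\ge s$, $\liminf|x_j|=s$, and the value $s$ is taken infinitely often or never. So (A.1) applies at infinitely many times, and the exponent of the measure is at least $3\lambda$.

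It follows that there are an integer $L$ and a neighborhood of $f_*$ in which every orbit segment of length $m\ge L$ in $\{d\le H\}$ has $D_m\ge e^{2\lambda m}$. Otherwise, the empirical measures of counterexamples would accumulate on an $f_*$-invariant measure on $\{d\le H\}$ with exponent at most $2\lambda$. This proves (a) for $m\ge L$. For $m<L$, (a) follows from (A.1) by compactness.

For (b), cut the orbit at the times with $d(x_j)>H$. At each of them $\log|f'(x_j)|\ge2\lambda-2d(x_j)$. Part (a) applies to every remaining piece except the last. The last piece either has length at least $L$ or costs a bounded amount. ∎

In a family $f_t$, write $\xi_j(t)=f_t^{j+1}(0)$, and write $D_j(t)$, $S_j(t)$ and so on for the quantities along the orbit of the critical value. The chain rule gives
$$|\xi_j'(t)|=D_j(t)\,|\tau_j(t)|,\qquad \tau_j(t)=\sum_{i\le j}\frac{(\partial_tf_t)(f_t^i(0))}{(f_t^i)'(v)}.\tag{A.2}$$

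**LEMMA A2.** There is $\theta=\theta(\kappa,c,\lambda)\in(0,\frac14]$ with the following property. Make either of these changes:

(a) move the initial point $x$ by at most $\theta/S_k(x)$;

(b) move a parameter $t$, at which $f_t$ is good up to time $k$, by at most $\theta/S_k(t)$.

Then $D_j$ ($j\le k$) and the distance of the $j$th point to $0$ ($j<k$) change by a factor of at most 2. Hence $S_j$ ($j\le k$) changes by a factor of at most 4.

*Proof.* Assume the bound on the derivatives up to index $j<k$, throughout the allowed interval. The $j$th point then moves by at most $C\theta D_j/S_k$. In case (b) this uses (A.2) and $\sum_{i\le j}1/D_i\le C$. The parameter itself moves by no more than this amount, since $D_j\ge c$.

So the relative changes of $|x_j|$ and $|f'(x_j)|$ are at most $C\theta D_j/(|x_j|S_k)$. These numbers sum over $j<k$ to at most $C\theta$, and a small $\theta$ closes the induction. ∎

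**LEMMA A3.** There are $H_0$, $H_1$ and $A$, depending only on $\kappa,c,\lambda$, with the following property. Let $f$ be good up to time $k$ and satisfy Lemma A1(a) at level $H_0$. Then for all $H\ge H_1$ and all $x$,
$$W^H_{k+1}(x)\le A\,Z^H_{k+1}(x).$$

*Proof.* We may assume that $x_0,\dots,x_k$ are nonzero. Choose $\theta_1\le c$ with $\theta_1c^{-1}\sum_je^{-\lambda j/30}\le\theta/(2\kappa)$, and then take $H_0$ large.

*Blocks.* Suppose that $z=x_n$, with $n\le k$, has depth $d>H_0$. Let $\ell$ be the least $j\le k-n$ with $z^2D_j(v)>\theta_1e^{-\lambda j/15}$, or $\ell=k-n$ if there is none. The *block* of $n$ consists of the times $n,\dots,n+\ell$.

By (6), $\ell\le3d/\lambda$ and $\kappa z^2S_\ell(v)\le\theta$. Thus Lemma A2(a) compares the orbits of $f(z)$ and $v$ up to time $\ell$. This has three consequences.

1. For $j<\ell$ we have $d(z_{j+1})\le\log(2/c)+d/10\le d$. Also $c\le D_\ell(v)\le\kappa^\ell\prod_{j<\ell}|v_j|$. So the depths in the block sum to at most $d+\ell\log2\kappa+\log(1/c)\le A_1d$, with $A_1=A_1(\kappa,\lambda)$.

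2. We have $\sum_{j\le\ell}D_j(z)/|z_j|\le1/|z|+4\kappa|z|S_\ell(v)\le2e^d$.

3. If $\ell<k-n$, then $D_{\ell+1}(z)\ge|z|D_\ell(v)/(2\kappa)\ge\theta_1e^{4d/5}/(2\kappa)\ge e^{3d/4}$.

*Recursion.* Let $n_1$ be the first time with depth greater than $H_0$. Let $n_{i+1}$ be the first such time after the block of $n_i$. We consider only times up to $k$. Put $d_i=d(x_{n_i})$ and $u_i=\log(1/T_{n_i})$.

By Lemma A1(a), the times between two blocks contribute at most $D_{n_{i+1}}e^{H_0}/\lambda$ to $S_{n_{i+1}}$. Together with items 2 and 3, this gives
$$e^{u_{i+1}}\le e^{-3d_i/4}\big(e^{u_i}+2e^{d_i}\big)+e^{H_0}/\lambda,\qquad e^{u_1}\le1+e^{H_0}/\lambda .$$
Take $H_0\ge12\log4$ and $H_1=2H_0+2\log(4/\lambda)$. Then $u_1\le H/2$, and
$$u_{i+1}\le\max\{u_i-d_i/3,\ d_i/3,\ H/2\}.$$
After the last block, define $u_{i+1}$ to be this maximum. Let $w_i=\max(u_i-H/2,0)$, so that $w_1=0$. There are three cases.

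- If $d_i\le H$, then $w_{i+1}\le w_i$.
- If $d_i>H$ and $u_i\le2d_i/3$, then $w_{i+1}\le w_i+d_i/3$. Moreover $q_{n_i}\ge d_i-u_i\ge d_i/3>H/3$.
- If $d_i>H$ and $u_i>2d_i/3$, then $w_i>d_i/6$. Hence $w_{i+1}\le\max(w_i-d_i/3,0)\le w_i-d_i/6$.

Since all $w_i$ are nonnegative, the depths of the third kind sum to at most twice those of the second kind. The latter sum to at most $3Z^H_{k+1}$. Therefore $\sum_{d_i>H}d_i\le9Z^H_{k+1}$.

By item 1, every time with depth greater than $H$ lies in a block with $d_i>H$. The lemma follows with $A=9A_1$. ∎

## Appendix B. Proof of Proposition A

*Choice of constants.* Let $t_*$ be an interior parameter satisfying (F3). Choose rationals $\lambda\le\lambda_{\rm per}(g_{t_*})/3$ and $c$ such that $g_{t_*}$ is $(4c,\lambda)$-good. Put $\eta=\lambda/(100A)$. We take $H$ large, and then $n$ large. Unless stated otherwise, all quantities refer to the family $t\mapsto f_{n,t}$.

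The critical orbits of $f_{n,t_*}$ and $g_{t_*}$ differ at time $j$ by at most $C\vartheta^n\kappa^j$, for some $\vartheta<1$. Put $N=\lfloor\gamma_0n\rfloor$ with $\gamma_0>0$ small. Up to time $N$, their derivatives and their distances to $0$ then agree within a factor of 2. Let
$$\omega_n=\{t:\ |t-t_*|<\theta/S_N(t_*)\}.$$
These intervals shrink to $t_*$. By Lemma A2(b), every parameter in $\omega_n$ is $(c,\lambda)$-good up to time $N$. For large $n$, Lemma A1 holds on $\omega_n$ at both levels $H_0$ and $H$.

Let $v^*_j$ be the orbit of the critical value of $g_{t_*}$. On $\omega_n$ we have $q_j\le d(v_j^*)+\log8\kappa$ for $j<N$. By the first relation in (2), for large $H$ and then large $n$,
$$Z_N^H\le2W_N^{H/4}(v^*)\le\eta N/2\quad\text{on }\omega_n.\tag{B.1}$$

*Retained parameters.* For $k\ge N$, let $X_k$ be the set of $t\in\omega_n$ with $Z_j^H\le\eta j$ for all $N\le j\le k$. Thus $X_N=\omega_n$. We claim that every $t\in X_k$ is good up to time $k$.

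Indeed, suppose that $t\in X_{k+1}$ is good up to time $k$. Lemma A3 gives $W^H_{k+1}\le\lambda(k+1)/100$. Since $k\ge N$ is large, $d(\xi_k)\le\max(H,W^H_{k+1})\le\lambda k/30$. Lemma A1(b) gives $D_{k+1}\ge e^{\lambda(k+1)}$, and the claim follows by induction.

*Partitions.* Let $\mathcal P_k$ consist of the maximal dyadic subintervals $\omega$ of $\omega_n$ that contain some $t\in X_k$ with $|\omega|\le\theta/S_k(t)$. They are disjoint, and their union $\Omega_k$ contains $X_k$. Each element of $\mathcal P_{k+1}$ lies in an element of $\mathcal P_k$.

For such $\omega$ and $t$ we have $|\omega|\ge\theta/(2S_k(t))$. This follows from maximality if $\omega\neq\omega_n$, and from $S_k(t)\ge S_N(t_*)/4$ otherwise.

On $\omega$, the terms of $\tau_k$ are bounded by $Ce^{-\lambda i}$. As $n\to\infty$, each fixed term converges to the corresponding term of the nonzero series in (2). So $|\tau_k|\ge1/C$, and $|\xi_k'|\ge D_k(t)/C$ on $\omega$. If $q_k(s)>q\ge1$ at some $s\in\omega$, then $|\xi_k(s)|\le16e^{-q}T_k(t)$. Therefore
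$$|\{s\in\omega:\ q_k(s)>q\}|\le Ce^{-q}/S_k(t)\le Ce^{-q}|\omega|.\tag{B.2}$$

*Exponential moment.* Let $\phi(q)=e^{q/2}$ for $q>H/3$, and $\phi(q)=1$ otherwise. By (B.2),
$$\int_\omega\phi(q_k+6)\,dt\le(1+Ce^{-H/6})|\omega|\le e^{\eta/8}|\omega|$$
for every $\omega\in\mathcal P_k$, once $H$ is large.

On each element of $\mathcal P_{j+1}$, let $\hat q_j$ be the supremum of $q_j$. Lemma A2 gives $\hat q_j\le q_j+\log256\le q_j+6$. The product $\Pi_k=\prod_{N\le j<k}\phi(\hat q_j)$ is constant on the elements of $\mathcal P_k$, and $\Pi_{k+1}\le\Pi_k\,\phi(q_k+6)$. By induction,
$$\int_{\Omega_k}\Pi_k\,\phi(q_k+6)\,dt\le e^{\eta(k+1)/8}|\omega_n| .$$

On $X_k\setminus X_{k+1}$, the integrand is at least $\exp\frac12(Z^H_{k+1}-Z^H_N)\ge e^{\eta(k+1)/4}$, by (B.1). Hence
$$|X_k\setminus X_{k+1}|\le e^{-\eta(k+1)/8}|\omega_n|.$$
Summing over $k\ge N$ proves the proposition, with any positive rational $\gamma<\eta\gamma_0/8$. ∎

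## Appendix C. Proof of Proposition B

Fix a large $H$, and take $n$ so large that Lemma A1 applies to $f_n$ at levels $H_0$ and $H$. All quantities now refer to orbits of $f_n$.

*Uniform integrability.* Let $\mathcal Q_j$ consist of the maximal dyadic intervals $\omega\subset I$ with $|\omega|\le\theta/S_j(x)$ for some $x\in\omega$. They cover $I$ up to a finite set. The argument for (B.2), now with Lemma A2(a), gives $|\{q_j>q\}|\le Ce^{-q}$. By Lemma A3,
$$\frac1k\int W_k^H\,dx\le\epsilon_H:=CHe^{-H/3}.\tag{C.1}$$
The measures $\mu_{n,k}=\frac1k\sum_{j<k}(f_n^j)_*(dx/2)$ converge weakly to $\mu_n$ as $k\to\infty$. Lower semicontinuity therefore gives
$$\int_{\{d>H\}}d(x)\,\rho_n(x)\,dx\le\epsilon_H.\tag{C.2}$$

*Compactness.* Call a time $j$ *fine* for $x$ if $W_j^H-W_i^H\le\lambda(j-i)/4$ for all $i<j$. Working backwards from $k$, we can cover the other times by disjoint intervals $(i,j]$ on which this inequality fails. So at most $4W_k^H/\lambda$ times $j\le k$ are not fine.

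At a fine time, Lemma A1(b) gives $D_i/D_j\le e^{C_H-3\lambda(j-i)/2}$, while $d(x_i)\le H+\lambda(j-i)/4$. Summing over $i$ gives $1/T_j\le C'_H$.

Suppose that $\omega\in\mathcal Q_j$ contains a point for which $j$ is fine. On $\omega$ we then have $1/D_j\le CC_H'|\omega|$ and
$$|(\log D_j)'|\le\kappa^2S_j\le C/|\omega|.$$
So the density of $(f_n^j)_*(dx|_\omega)$, extended by zero, has total variation at most $CC'_H|\omega|$. The remaining intervals consist of points for which $j$ is not fine.

By (C.1), $\mu_{n,k}$ is thus the sum of a nonnegative density of variation at most $CC_H'$ and a positive measure of mass at most $4\epsilon_H/\lambda$. By Helly's theorem, the same is true of $\mu_n$. Since $\epsilon_H\to0$ as $H\to\infty$, the sequence $\rho_n$ is precompact in $L^1$.

*The limit.* Since $\mathcal L_n\to\mathcal L$ strongly, every limit point of $\rho_n$ is an invariant density of $f$. By (F2) it equals $\rho$, so $\rho_n\to\rho$ in $L^1$.

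Finally, $\log|f_n'|\to\log|f'|$ uniformly on $\{d\le H\}$. The integrals over $\{d>H\}$ are controlled by (C.2), which passes to $\rho$ by Fatou's lemma. Hence $\chi(f_n)\to\chi(f)$. ∎
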